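\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fS}{\mathfrak{S}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{An asymptotic formula for the number of simple knots of given genus}
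\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $g$, we prove an asymptotic formula, with an explicit constant,
for the number of simple $(4\kappa+1)$-knots of genus $g$ whose Alexander
polynomial is squarefree and of bounded height. For almost all of these
knots, the leading coefficient of that polynomial is prime. This answers a
question of Miller, and for $g=1$ it gives the asymptotic predicted by
Miller and Xiao.
\end{abstract}

\maketitle

\section{Introduction}

Let $\kappa\ge1$. By a \emph{knot} we mean an isotopy class of simple knots
$S^{4\kappa+1}\subset S^{4\kappa+3}$. Levine \cite{Lev} proved that knots
correspond bijectively to $S$-equivalence classes of Seifert matrices.
A knot of genus $g\ge1$ has a nonsingular Seifert matrix $V$ of size $2g$,
and its Alexander polynomial is
\[
 \Delta(t)=\det(tV-V^T)=\sum_{i=0}^g a_i\,t^{g-i}(1-t)^{2i},
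 \qquad a_i\in\Z,\quad a_0=1,\quad a_g\ne0.
\]
The $a_i$ are the coefficients of the Conway polynomial. Define the
\emph{height} of $\Delta$ to be $\max_{i\ge1}|a_i|^{1/i}$.
Bayer and Michel \cite{BM} showed that a squarefree $\Delta$ belongs to
only finitely many knots. Let $N_g(X)$ be the number of knots of genus $g$
for which $\Delta$ is squarefree and has height at most $X$.

Miller \cite[\S1.1]{Mil} asked for the asymptotics, in each genus, of the
number of knots with squarefree Alexander polynomial of bounded size.
She proved that $N_1(X)=o(X^{3/2})$, and argued from the Cohen--Lenstra
heuristics that the knots with $a_1$ a positive prime should dominate.
Miller and Xiao \cite[Theorem~1.1 and \S2]{MX} proved that the number of
those knots is
\begin{equation}\label{E:MX}
 \frac{4\pi}{9}\prod_\ell\Bigl(1-\frac1{\ell(\ell-1)}\Bigr)
 \frac{X^{3/2}}{\log X}+O\Bigl(\frac{X^{3/2}}{(\log X)^2}\Bigr),
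\end{equation}
and posed the problem of proving the same formula for $N_1(X)$.

To pass from \eqref{E:MX} to an answer to Miller's question, one must allow
\begin{itemize}
\item composite leading coefficients,
\item roots of $\Delta$ off the unit circle, and
\item arbitrary genus.
\end{itemize}
We do all three. Let $\Omega$ be the standard symplectic matrix of size
$2g$. Among the matrices $V$ over $\F_\ell$ with $V-V^T=\Omega$, let
$\beta_\ell$ be the proportion that are invertible.

\begin{theorem}[Asymptotic count of simple knots]\label{T:main}
For each $g\ge1$, we have $N_g(X)\sim c_g\,X^{g^2+g/2}/\log X$ as
$X\to\infty$, where
\[
 c_g=\frac2g\Bigl(\frac2\pi\Bigr)^{g}\,
 \frac{\prod_{j=1}^g\zeta(2j)\,\Gamma(j)\,\Gamma(j+\frac12)}
      {\Gamma(g^2+\frac g2+1)}\,
 \prod_\ell\frac{\beta_\ell}{1-\ell^{-1}}>0.
\]
\end{theorem}

\begin{theorem}[The typical knot]\label{T:typical}
Let $0<\theta<1/2$. For all but
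$O\bigl(X^{g^2+g/2}/(\log X)^{1+\theta}\bigr)$ of the knots counted by
$N_g(X)$, the coefficient $a_g$ is a positive prime and all roots of
$\Delta$ lie on the unit circle.
\end{theorem}

\begin{remark}
For $g=1$, Theorem~\ref{T:typical} shows that $N_1(X)$ equals the main term
of \eqref{E:MX} up to $O(X^{3/2}(\log X)^{-3/2+\epsilon})$. We do not reach
the smaller error term $O(X^{3/2}(\log X)^{-2})$ suggested in \cite{MX}.
\end{remark}

\begin{remark}
Each prime $p\mid a_g$ permutes the congruence classes of nonsingular
Seifert matrices of a knot. When the roots of $\Delta$ lie on the unit
circle, a norm estimate shows that the cycles typically have length
$\gg\log X/\log p$. This cannot give an asymptotic formula. It saves only a
constant when $a_g$ is a product of two primes exceeding $X^{g/3}$, and up
to a constant factor there are as many such $a_g$ as primes. The main new
ingredient is Proposition~\ref{P:period}, which gains a further factor
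$(\log X)^\theta$.
\end{remark}

\subsection{Outline and conventions}
Section~\ref{S:lattices} translates the problem into one about lattices
over orders, and Section~\ref{S:formula} gives a class number formula for
these lattices. Sections \ref{S:smooth} and~\ref{S:generic} discard a small
set of polynomials. Section~\ref{S:period} bounds the cycle lengths from
below. Section~\ref{S:count} proves both theorems, and Sections
\ref{S:ex1} and~\ref{S:ex2} evaluate $c_1$ and $c_2$.

Throughout, $g$ and $\theta$ are fixed, $n=2g$, and $X$ is large.
The letters $\ell$ and $p$ denote primes. Implied constants may depend on
$g$ and $\theta$, and some are ineffective.

\section{Seifert matrices and lattices}\label{S:lattices}

Let $\cV$ be the affine space over $\Z$ of matrices $V$ with
$V-V^T=\Omega$. The group $G=\Sp_{2g}$ acts on it by congruence.
The operator $x_V=\Omega^{-1}V$ has symplectic adjoint $1-x_V$, and its
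characteristic polynomial is
\[
 f(x)=h(x^2-x),\qquad\text{where } h(y)=y^g+a_1y^{g-1}+\dots+a_g .
\]
These are the $a_i$ of the introduction, since
$\Delta(t)=(1-t)^{n}f(1/(1-t))$. Let $\varphi\colon\cV\to\A^g$ be the map
$V\mapsto h$.

Let $\cH$ be the set of squarefree $h$ with integer coefficients
$|a_i|\le X^i$ and $a_g\neq 0$. Put $M=X^{g(g+1)/2}$, so that
$\#\cH\asymp M$. For $h\in\cH$, the roots of $h$ are $O(X)$ and those of
$f$ are $O(X^{1/2})$. We have $\disc f=\pm(\disc h)^2\,4^gh(-1/4)$, which
is nonzero because $4^gh(-1/4)$ is odd. Put
\[
 J(h)=\bigl|\disc h\cdot4^gh(-1/4)\bigr|^{1/2}\ll X^{g^2/2}.
\]
Call $h$ \emph{elliptic} if its roots are real and less than $-1/4$.
This is equivalent to all roots of $\Delta$ lying on the unit circle, and
it forces $a_g>0$.

The ring $\cO=\Z[x]/(f)$ is an order in the product of number fields
$K=\cO\otimes\Q$. It has the involution $\bar x=1-x$. The fixed algebra in
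$K$ is $K_0=\Q[y]$, where $y=x^2-x$. Let $T$ be the torus with
$T(\Q)=\{u\in K:u\bar u=1\}$.

A \emph{class} for $h$ is a $G(\Z)$-orbit in $\varphi^{-1}(h)(\Z)$.
Equivalently, it is an isomorphism class of self-dual $\cO$-lattices $L$ in
a symplectic $\Q$-space that is free of rank $1$ over $K$, with $\bar x$
adjoint to $x$. We have $\Aut L=\{u\in T(\Q):uL=L\}$. By a theorem of
Trotter \cite{Tro}, $L$ and $L'$ give the same knot if and only if there is
an $\cO$-linear isometry $L[1/y]\to L'[1/y]$.

Suppose that $p\mid a_g$. Then $f\equiv x^r(x-1)^r\psi\pmod p$, with
$r\ge1$ and $\psi$ prime to $x(x-1)$. Let $e_0$, $e_1=\bar e_0$, $e_2$ be
the corresponding idempotents of $\cO_p=\cO\otimes\Z_p$, and put
\[
 \varpi=pe_0+p^{-1}e_1+e_2\in T(\Q_p).
\]
Let $\varpi L$ be the self-dual lattice obtained from $L$ by replacing
$L_p$ with $\varpi L_p$. This operation permutes the classes for $h$, which
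are finite in number by Proposition~\ref{P:mass}. The \emph{period}
$k_p(L)$ is the length of the cycle through $L$. The following lemma is
essentially in \cite{Tro}; for $g=1$, see also \cite[\S2]{Mil}.

\begin{lemma}\label{L:moves}
The lattices $L$ and $\varpi L$ give the same knot. If $a_g$ is prime, then
distinct classes for $h$ give distinct knots.
\end{lemma}

\begin{proof}
The element $y$ is topologically nilpotent on the components $e_0$ and
$e_1$, so $L_p[1/y]$ contains the whole of these components of
$L\otimes\Q_p$. Hence $(\varpi L)[1/y]=L[1/y]$.

Now let $a_g=p$ and $L[1/y]=L'[1/y]$. Then $L$ and $L'$ agree away from $p$
and on the component $e_2$, since $y$ is a unit there. As
$\cO/x\cO=\F_p$, the ring $e_0\cO_p$ is a discrete valuation ring with
uniformizer $x$. Thus $e_0L'_p=x^je_0L_p$ for some $j$. The component $e_1$
is dual to the component $e_0$, so $L'=(x/\bar x)^jL\simeq L$.
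\end{proof}

\section{A class number formula}\label{S:formula}

\subsection{Local densities}
Let $\delta_\ell(h)$ be the density at $h$ of the image under $\varphi$ of
the Haar probability measure on $\cV(\Z_\ell)$. For $h\in\cH$, it is the
volume of $\varphi^{-1}(h)(\Z_\ell)$ for the form
$\omega_h=dV/(da_1\cdots da_g)$. Let $\lambda_\ell(h)$ be the Euler factor
at $\ell$ of $\zeta_K(s)/\zeta_{K_0}(s)$, evaluated at $s=1$. Let $\rho(h)$
be the leading Laurent coefficient of this quotient at $s=1$.

\begin{lemma}\label{L:local}
The function $\delta_\ell$ is continuous on $\Z_\ell^g$, and the following
hold uniformly in $\ell$ and $h$.
\begin{enumerate}
\item[(i)] $\delta_\ell(h)=1+O(1/\ell)$.
\item[(ii)] The $V$ for which $x_V\bmod\ell$ has no cyclic vector
contribute $O(1/\ell)$ to $\delta_\ell(h)$.
\item[(iii)] If $h\in\cH$ and $\ell\nmid\disc f$, then
$\delta_\ell(h)=(1+O(\ell^{-2}))\lambda_\ell(h)$.
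\end{enumerate}
If $\ell$ is large and $\ell\nmid\disc f$, then $\delta_\ell(h)$ depends
only on $h\bmod\ell$.
\end{lemma}

\begin{proof}
Over $\Q$, the map $V\mapsto x_V-1/2$ identifies $\varphi$ with the adjoint
quotient of $\mathfrak{sp}_{2g}$. So $\varphi_\Q$ is flat, and its fibers
are reduced with rational singularities \cite{Kos,Hes}. For such a morphism,
the density $\delta_\ell$ is continuous \cite[Theorem~3.4]{AA}. In
particular it is bounded, which disposes of any finite set of primes.
For such a morphism we also have, by \cite[Theorem~A]{CGH},
\[
 \delta_\ell(h)=\ell^{-2g^2}\,\#\varphi^{-1}(h)(\F_\ell)+O(1/\ell)
\]
for large $\ell$, uniformly in $h\in\Z_\ell^g$.

By \cite{Kos}, the operators with a cyclic vector are smooth points of
$\varphi$. In each geometric fiber they form a single orbit, with
commutative stabilizer of dimension $g$, whose complement has codimension
at least $2$. The same holds modulo large $\ell$. By Lang's theorem this
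orbit has $\ell^{2g^2}(1+O(1/\ell))$ points over $\F_\ell$, so by Hensel's
lemma it contributes $1+O(1/\ell)$ to $\delta_\ell(h)$. This proves (i) and
(ii). If $\ell\nmid\disc f$, the orbit is the whole fiber, and
$\delta_\ell(h)=\ell^{-2g^2}\#G(\F_\ell)/\#T(\F_\ell)$. Since
$\lambda_\ell(h)=\ell^g/\#T(\F_\ell)$, the remaining claims follow.
\end{proof}

Integrating (i) over the set where $\ell\mid a_g$ gives
$\beta_\ell=1-\ell^{-1}+O(\ell^{-2})$. Also $\beta_\ell>0$, since $\cV(\Z)$
contains matrices of determinant $1$. Hence the product in
Theorem~\ref{T:main} converges to a positive number.

Define
\[
 \fS(h)=\rho(h)\prod_\ell\frac{\delta_\ell(h)}{\lambda_\ell(h)}.
\]
If $f$ is irreducible, then $\fS(h)=\prod_\ell\delta_\ell(h)$, with the
primes taken in increasing order.

\subsection{The weighted number of classes}
Over $\C$, the torus $T$ has coordinates $t_1,\dots,t_g$, one for each pair
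of roots $\{x_i,1-x_i\}$ of $f$. Give $T(\R)$ the measure
$|\omega_0|$, where $\omega_0=\bigwedge dt_i/t_i$. Let $T(\R)^1$ and
$T(\A)^1$ be the subgroups of real and adelic points on which all rational
characters have absolute value $1$. Their measures are normalized as usual
by means of a basis of rational characters. Put
\[
 w(L)=\vol\bigl(T(\R)^1/\Aut L\bigr).
\]
This is a regulator, up to a bounded factor. We have $w(L)\gg1$, because a
group of algebraic units of bounded degree has bounded torsion, and its
nonzero logarithmic vectors are bounded away from $0$.

The next proposition is a case of Siegel's mass formula; compare
\cite{BR,AAGG}.

\begin{proposition}\label{P:mass}
For $h\in\cH$, we have $\sum_Lw(L)\ll J(h)\fS(h)$, where $L$ runs over the
classes for $h$. If a $G(\Z_\ell)$-invariant congruence condition is
imposed on $L$, then $\delta_\ell(h)$ may be replaced by the contribution
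of the matrices satisfying it. If $h$ is elliptic and $f$ is irreducible,
then
\begin{equation}\label{E:mass}
 \sum_L\frac1{\#\Aut L}=\pi^{-g}\prod_{j=1}^g\zeta(2j)\cdot J(h)\,\fS(h).
\end{equation}
\end{proposition}

\begin{proof}
Let $\omega_G$ generate the invariant top forms on $G$ over $\Z$. The fiber
$\varphi^{-1}(h)$ is a homogeneous space with stabilizer $T$, so
$\omega_T=\omega_G/\omega_h$ is an invariant form on $T$ over $\Q$.
We compute it over $\C$, at a point where $x_V$ is diagonal. Put
$y_i=x_i^2-x_i$. The map $(x_i)\mapsto(a_i)$ has Jacobian
$\pm\prod_i(2x_i-1)\prod_{i<j}(y_i-y_j)$, of absolute value $J(h)$. The
product of all roots of $\mathfrak{sp}_{2g}$ at $x_V-1/2$ has absolute
value $J(h)^2$. Hence $|\omega_T|=|\omega_0|/J(h)$.

Fix a rational orbit $\mathcal Q$ in the fiber. Let $\mu_\ell(\mathcal Q)$
be the $\omega_h$-volume of the integral points in its
$G(\Q_\ell)$-orbit. By strong approximation for $G$, the classes in
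$\mathcal Q$ are the double cosets $T(\Q)\gamma G(\widehat\Z)$ of those
finite adelic points $\gamma$ of $G$ that make a fixed element of
$\mathcal Q$ integral. For the measure
$|\omega_T|_\infty\prod_\ell\lambda_\ell|\omega_T|_\ell$, the volume of
$T(\A)^1/T(\Q)$ is $\tau(T)\rho(h)$, where $\tau$ denotes the Tamagawa
number. Also $\vol G(\widehat\Z)=\prod_j\zeta(2j)^{-1}$. Summing the
volumes of the double cosets gives
\[
 \sum_{L\text{ in }\mathcal Q}\frac{w(L)}{J(h)}
 =\tau(T)\,\rho(h)\prod_{j=1}^g\zeta(2j)
  \prod_\ell\frac{\mu_\ell(\mathcal Q)}{\lambda_\ell(h)}.
\]
By \cite{Ono}, $\tau(T)\le2^g$, and $\tau(T)=2$ if $K$ is a field.

The fiber has a rational point, given by the form
$\operatorname{Tr}(a\bar b/(2x-1))$ on $K$. So its rational orbits are
indexed by $K_0^\times/\Nm K^\times$, and likewise over each completion of
$\Q$. By the Hasse norm theorem, at most $2^g$ rational orbits have the
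same localizations at all finite places. Summing over $\mathcal Q$ gives
the upper bound, with or without a congruence condition.

If $h$ is elliptic and $K$ is a field, there are $2^g$ real orbits, and a
collection of local orbits is global exactly when it satisfies the product
formula for the norm residue symbol. Thus each collection of $\ell$-adic
orbits containing integral points arises from exactly $2^{g-1}$ rational
orbits. Since now $w(L)=(2\pi)^g/\#\Aut L$, we obtain \eqref{E:mass}.
\end{proof}

\section{Smooth values of polynomials}\label{S:smooth}

We need a bound that is independent of the coefficients of a polynomial and
linear in its degree.

\begin{lemma}\label{L:smooth}
Let $\Sigma$ be a set of at most $W$ primes, where $W\ge100$. Let $I$ be a
set of $H\ge4$ consecutive integers, and let $F\in\Z[t]$ have degree
$d\ge1$. The following hold with absolute constants.
\begin{enumerate}
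\item[(i)] If $F$ is primitive and $2\le Y\le H^{1/2}$, then the number of
$t\in I$ for which $F(t)$ is zero or has $\Sigma$-part at least $Y^d$ is
$\ll d\,W^{O(1)}HY^{-1/\log W}$.
\item[(ii)] The number of $t\in I$ for which $F(t)$ is nonzero and has all
its prime factors in $\Sigma$ is $\ll d\,W^{O(1)}H^{1-1/(2\log W)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $\ell\in\Sigma$, list the roots of $F$ in $\overline{\Q}_\ell$ as
$\vartheta_{1,\ell},\dots,\vartheta_{d,\ell}$. By Gauss's lemma,
$v_\ell(F(t))=\sum_i\max(v_\ell(t-\vartheta_{i,\ell}),0)$. Choose
$b_{i,\ell}\in I$ as close as possible $\ell$-adically to
$\vartheta_{i,\ell}$. Then
$v_\ell(t-\vartheta_{i,\ell})\le v_\ell(t-b_{i,\ell})$ for $t\in I$.
Discard the at most $dW$ integers $b_{i,\ell}$, which include the zeros of
$F$ in $I$. For each remaining $t$ to be counted, one of the numbers
\[
 Q_i(t)=\prod_{\ell\in\Sigma}\ell^{v_\ell(t-b_{i,\ell})}
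 \qquad(1\le i\le d)
\]
is at least $Y$. It then has either a prime factor $\ge Y$ or a divisor in
$[Y,Y^2)$.

For $q$ composed of primes in $\Sigma$, the condition $q\mid Q_i(t)$ defines
one residue class modulo $q$. So for each $i$ the first case occurs at most
$2WH/Y$ times. For the second we use Rankin's trick with $\eta=1/\log W$.
The count is at most
\[
 \sum_{q\ge Y}\frac{2H}q
 \le2HY^{-\eta}\prod_{\ell\in\Sigma}(1-\ell^{\eta-1})^{-1}
 \le2HY^{-\eta}\exp\bigl(O(W^\eta/\eta)\bigr)=HY^{-\eta}W^{O(1)}.
\]

(ii) We may assume that $F$ is primitive. Take $Y=H^{1/2}$. Then
$|F(t)|\ge Y^d$ unless $t$ is within $Y$ of a complex root, which happens
for $O(dY)$ integers. Now apply (i).
\end{proof}

\section{Generic polynomials}\label{S:generic}

Put $z=(\log X)^B$, where $B$ is sufficiently large in terms of $g$.
Let $s=s(h)$ be the part of $|\disc f|$ supported on primes $\ell\le z$.
Call $h\in\cH$ \emph{generic} if
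\begin{enumerate}
\item[(a)] $f$ is irreducible and $|a_g|>1$,
\item[(b)] $|\disc f|\ge X^{g(2g-1)-1/10}$,
\item[(c)] $s\le X^{1/20}$, and
\item[(d)] $\bigl|\prod_{\ell>z}\delta_\ell(h)-1\bigr|\le1/\log X$.
\end{enumerate}
Call a set \emph{negligible} if its size is $O_b(M(\log X)^{-b})$ for every
$b$.

\begin{lemma}\label{L:generic}
The nongeneric $h$ form a negligible set.
\end{lemma}

\begin{proof}
(a) For large $\ell$, the polynomial $f$ is irreducible modulo $\ell$ for a
proportion $\gg1$ of all $h\bmod\ell$. Indeed, it suffices that $h$ be the
minimal polynomial of some $y\in\F_{\ell^g}$ with $1+4y$ a nonsquare.
The large sieve in cubes of side $X$ \cite{Gal} leaves
$O(MX^{-1/2}\log X)$ reducible $f$. There are $O(M/X)$ polynomials with
$|a_g|=1$.

(b) Fix $a_1,\dots,a_{g-1}$. Then $\disc f$ is a polynomial in $a_g$ of
degree $n-1$ with leading coefficient $\pm n^n$. If (b) fails, then $a_g$
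is within $X^{g-1/(10n)}$ of one of its roots.

(c) Apply Lemma~\ref{L:smooth}(i) to the primitive part of the same
polynomial, with $W=z$ and $Y=X^{1/(50g)}$.

(d) We use the classical method of applying a large sieve inequality to
powers of sums over primes. Consider only $h$ satisfying (a). Let $\chi_h$
be the quadratic Hecke character of $K/K_0$. Since $\disc f$ has
$O(\log X)$ prime factors, Lemma~\ref{L:local} gives
\begin{equation}\label{E:tail}
 \log\prod_{\ell>z}\delta_\ell(h)
 =\sum_{\Nm\fp>z}\frac{\chi_h(\fp)}{\Nm\fp}+O(z^{-1/2}).
\end{equation}
Group the $h$ into $O(M/X)$ families under translation
$h(y)\mapsto h(y+c)$. Within one family, $K_0$ is fixed and $c=O(X)$.
The discriminant of $K_0$ and the norms of the conductors are $X^{O(1)}$.

The character determines the square class of
$\Nm_{K_0/\Q}(1+4y-4c)$, which is a squarefree polynomial in $c$ with
coefficients $X^{O(1)}$. For all but $O(\log X)$ primes $\ell$, Weil's
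bound shows that fixing this square class excludes at least $\ell/3$
residues of $c$. By the large sieve, each character therefore occurs
$O(X^{1/2}\log X)$ times in the family.

Let $C_1$ be a large constant and let $Z\ge X^{C_1}$. By Mellin inversion
and the convexity bound, the sum
$\sum_\fb\chi_h(\fb)\chi_{h'}(\fb)e^{-\Nm\fb/Z}$ over ideals of $K_0$ is
$O(Z/X)$ if $\chi_h\ne\chi_{h'}$, and is $O(ZX^{1/10})$ in any case.
By duality, for any complex numbers $b_\fb$,
\begin{equation}\label{E:sieve}
 \sum_{h\text{ in the family}}
 \Bigl|\sum_{\Nm\fb\le Z}b_\fb\chi_h(\fb)\Bigr|^2
 \ll X^{2/3}Z\sum_\fb|b_\fb|^2.
\end{equation}

For $P=2^jz\le\exp(X^{1/100})$, put
$S_P(h)=\sum_{P<\Nm\fp\le2P}\chi_h(\fp)/\Nm\fp$. Let $k\ge 1$ be minimal
with $P^k\ge X^{C_1}$. The coefficients of $S_P^k$ satisfy
$\sum|b_\fb|^2\le k!\,(2g/P)^k$. So \eqref{E:sieve}, with $Z=(2P)^k$, gives
\[
 \sum_h|S_P(h)|^{2k}\ll X^{2/3}(4gk)^k.
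\]
Put $\eta=1/(60C_1)$. If $P\le X^{C_1}$, then $P^k\le X^{2C_1}$, and
$4gk\le P^\eta$ because $B$ is large. Hence $|S_P(h)|\le P^{-\eta}$ with
$O(X^{2/3+1/10})$ exceptions. If $P>X^{C_1}$, then $k=1$, and
$|S_P(h)|\le X^{-1/20}$ with $O(X^{2/3+1/10})$ exceptions. Altogether there
are $O(X^{4/5})$ exceptions in each family.

The primes with $\Nm\fp>\exp(X^{1/100})$ that remain contribute
$O(X^{-1/100})$. This follows from the prime ideal theorem
\cite[Chapter~5]{IK}, since a real zero $\sigma$ satisfies
$1-\sigma\gg_\epsilon X^{-\epsilon}$ by the theorems of Stark \cite{Sta}
and Siegel. Outside the exceptions, \eqref{E:tail} is thus
$O(z^{-\eta})$, which is $o(1/\log X)$.
\end{proof}

Call a class $L$ \emph{tame} if $L/\ell L$ is a cyclic $\cO$-module for all
$\ell>z$. The operation $\varpi$ preserves tameness.

\begin{lemma}\label{L:bounds}
There is a constant $C$ with the following properties.
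\begin{enumerate}
\item[(i)] Each $h\in\cH$ has $O(X^{g^2/2}(\log X)^C)$ classes.
\item[(ii)] Of these, $O(X^{g^2/2}(\log X)^{-2})$ are not tame.
\item[(iii)] If $h$ is generic, then
$\sum_Lw(L)\ll X^{g^2/2}(\log\log X)^C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use Proposition~\ref{P:mass} and Lemma~\ref{L:local}. The standard upper
bounds for values and residues at $1$ give $\rho(h)\ll(\log X)^{O(1)}$,
and (i) follows. A class that is not tame fails to be cyclic at some
$\ell>z$ dividing $\disc f$. There are $O(\log X)$ such primes, and each
gains a factor $O(1/z)$ in the bound of (i). This gives (ii) for large $B$.
Finally, (d) gives $\fS(h)\ll\prod_{\ell\le z}(1+O(1/\ell))$, whence (iii).
\end{proof}

\section{Lower bounds for the period}\label{S:period}

\subsection{Small elements of $\cO$}
For $\xi=\sum_{i<n}c_ix^i\in K$, put $\|\xi\|=\max_i|c_i|X^{i/2}$. Let
$|\xi|_\infty$ be the largest absolute value of a conjugate of $\xi$.

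\begin{lemma}\label{L:small}
Let $h$ be generic.
\begin{enumerate}
\item[(i)] We have $\|\xi\|\ll X^{1/20}|\xi|_\infty$ and
$|\xi|_\infty\ll\|\xi\|$. In particular, $|\xi|_\infty\gg X^{9/20}$ for
$\xi\in\cO\setminus\Z$.
\item[(ii)] Let $L$ be tame, let $p\mid a_g$, and suppose that
$uL=\varpi^jL$ with $u\in T(\Q)$. Then $sp^{|j|}u$ lies in $\cO$ and in
$p^{|j|}\varpi^j\cO_p$. If $u\ne\pm1$, then
$p^{|j|}|u|_\infty\gg X^{2/5}$.
\end{enumerate}
In particular, the only roots of unity in $\Aut L$ for tame $L$ are $\pm1$.
\end{lemma}

\begin{proof}
(i) Divide the roots of $f$ by $X^{1/2}$. Their Vandermonde matrix has
bounded entries, and by (b) its determinant has absolute value at least
$X^{-1/20}$.

(ii) Let $\cO'=\{\xi\in K:\xi L\subseteq L\}$. The index $(\cO':\cO)$
divides $\disc f$. For $\ell>z$, we have $L_\ell\simeq\cO_\ell$ by
Nakayama's lemma, so $\ell$ does not divide the index. Thus
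$s\cO'\subseteq\cO$. Since $\varpi^{-j}u\in\cO'_p$, and $u\in\cO'_\ell$ for
$\ell\ne p$, the first claim follows. If $u\ne\pm1$, then $u\notin\Q$, and
we apply (i) and (c).
\end{proof}

\subsection{The nonelliptic case}

\begin{proposition}\label{P:nonelliptic}
If $h$ is generic and not elliptic, $L$ is tame, and $p\mid a_g$, then
\[
 w(L)\,k_p(L)\gg(\log X)^2/\log p.
\]
\end{proposition}

\begin{proof}
Taking logarithms of absolute values identifies $T(\R)$ modulo its maximal
compact subgroup with $\R^e$, where $e\ge1$. Consider the vectors
$(j\log p,\log|u|)\in\R^{e+1}$, for $u\in T(\Q)$ with $uL=\varpi^jL$.
They form a lattice of covolume $\asymp k_p(L)\,w(L)\log p$.
By Lemma~\ref{L:small}(ii), its nonzero vectors have length $\gg\log X$.
Minkowski's theorem shows that the covolume is $\gg(\log X)^{e+1}$.
\end{proof}

\subsection{The elliptic case}
Put $A=\lceil(\log X)^\theta\rceil$.

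\begin{proposition}\label{P:period}
For all generic elliptic $h$ outside a negligible set, we have
\[
 k_p(L)>A\log X/\log p
\]
for every tame class $L$ and every prime $p\le X^{g/2}$ dividing $a_g$.
\end{proposition}

A short period produces an unusually short vector in an ideal. We show
that, as $a_g$ runs through a short progression, these vectors are
proportional to values of a few polynomial vectors. Taking norms then
produces smooth values of a polynomial, which are rare. The idea of
forcing algebraic relations on short intervals comes from the determinant
method, as in the work of Bombieri and Pila \cite{BP} and of Huxley
\cite{Hux}.

\begin{proof}
Fix $p\le X^{g/2}$, an integer $k\ge1$ with $p^k\le X^A$, and
$a_1,\dots,a_{g-1}$. Let $P$ be the least power of $p$ with
$P\ge X^{1/4}$; then $P\le X^{g/2}$. Put
\[
 d=8A,\qquad m=80nA^2,\qquad H=\lfloor X^{1/(10nm)}\rfloor .
\]
Thus $p^{2k}\mid P^d$ and $\log H\asymp(\log X)^{1-2\theta}$.

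Cover the multiples of $p$ in $[1,X^g]$ by $O(X^g/(pH))$ progressions of
length $H$ and difference $P$. As $a_g$ runs through one of them, we have
$f=f_0(x)+Pt$ with $1\le t\le H$ and $p\mid f_0(0)$. Call $t$ \emph{bad} if
the corresponding $h$ is generic and elliptic and has a tame class of
period $k$ at $p$. We claim that the number of bad $t$ is
\begin{equation}\label{E:bad}
 \ll(\log X)^{O(1)}H\exp(-c\log H/\log\log X)
\end{equation}
for some constant $c>0$. This saves every power of $\log X$. Summing over
the progressions, over $a_1,\dots,a_{g-1}$, over the $O(A\log X)$ values of
$k$, and over $p$ then proves the proposition.

\emph{Step 1: An isolated short vector.}
For each $t$, let $\fa_t\subseteq\cO$ be the ideal that is trivial away
from $p$ and is generated at $p$ by
$p^k\varpi^k=p^{2k}e_0+e_1+p^ke_2$. It has index $p^{nk}$, and
$\fa_t\bar\fa_t=p^{2k}\cO$. In the coordinates $c_iX^{i/2}$, its covolume
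is
\[
 D=p^{nk}X^{n(n-1)/4}.
\]

Let $t$ be bad. Choose $u\in T(\Q)$ with $uL=\varpi^kL$, and put
$\alpha_t=sp^ku$. Then $\alpha_t\in\fa_t$ by Lemma~\ref{L:small}(ii), and
$\alpha_t\notin\Q$ since $\varpi^kL\ne L$. As $h$ is elliptic, all
conjugates of $\alpha_t$ have absolute value $sp^k$. Hence
$\|\alpha_t\|\ll X^{1/10}p^k$.

If $\xi\in\fa_t$ is not a rational multiple of $\alpha_t$, then
$\bar\alpha_t\xi/p^{2k}\in\cO\setminus\Z$. Lemma~\ref{L:small}(i) gives
$\|\xi\|\gg X^{2/5}p^k$, which exceeds the first minimum of $\fa_t$ by a
factor $\gg X^{3/10}$. By Minkowski's second theorem, any $n$ independent
vectors $\xi_j\in\fa_t\setminus\Q\alpha_t$ therefore satisfy
\begin{equation}\label{E:gap}
 \prod_{j=1}^n\|\xi_j\|\gg X^{3/10}D.
\end{equation}

\emph{Step 2: Short polynomial vectors.}
By Hensel's lemma, $f_0(x)+\tau$ is a product $\psi_0\psi_1\psi_2$ of monic
polynomials over $\Z_p[[\tau]]$, lifting the factors $x^r$, $(x-1)^r$,
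$\psi$ of Section~\ref{S:lattices}. Substitute $\tau=Pt$. Modulo $p^{2k}$,
every power series in $\tau$ becomes a polynomial in $t$ of degree less
than $d$.

Let $\Lambda$ be the group of all
$\Xi=\sum_{i<n}\sum_{j<m}c_{ij}x^it^j$, with $c_{ij}\in\Z$, such that
\[
 \Xi\equiv0\bmod(\psi_0,p^{2k})\quad\text{and}\quad
 \Xi\equiv0\bmod(\psi_2,p^k).
\]
Then $\Xi(t)\in\fa_t$ for every $t$. The two remainders have degree less
than $m+d$ in $t$, and degrees less than $r$ and $n-2r$ in $x$. So
$\Lambda$ has index at most $p^{nk(m+d)}$ in $\Z^{nm}$.

Put $\|\Xi\|=\max|c_{ij}|X^{i/2}$. By Minkowski's second theorem, the
successive minima $\mu_1\le\dots\le\mu_{nm}$ of $\Lambda$ have product at
most $D^mp^{nkd}$. A $j$-dimensional subspace of $\Q(t)^n$ projects
injectively to some $j$ coordinates, so it meets $\Lambda$ in a group of
rank at most $jm$. We may therefore choose $\Xi_1,\dots,\Xi_n\in\Lambda$,
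independent over $\Q(t)$, with $\|\Xi_j\|\le\mu_{(j-1)m+1}$. It follows
that
\begin{equation}\label{E:short}
 \prod_{j=1}^n\|\Xi_j\|\le(\mu_1\cdots\mu_{nm})^{1/m}
 \le Dp^{nkd/m}\le X^{1/10}D.
\end{equation}

For $1\le t\le H$, we get
$\prod_j\|\Xi_j(t)\|\le(mH^m)^nX^{1/10}D\le m^nX^{1/5}D$. The vectors
$\Xi_j(t)$ are independent for all but at most $nm$ values of $t$.
Comparison with \eqref{E:gap} shows that for every other bad $t$, some
$\Xi_j(t)$ is a nonzero rational multiple of $\alpha_t$.

\emph{Step 3: Smooth values.}
Fix $j$ for which such a $t$ exists. Divide $\Xi_j$ by the greatest common
divisor in $\Z[t]$ of its coordinates, and call the result
$\Xi=\sum_{i<n}U_i(t)x^i$. By \eqref{E:short} and the standard bound for
the height of a factor, the coefficients of the $U_i$ are at most
$e^{O(m)}X^{O(A)}$ in absolute value.

The $U_i$ have no common root. Let $U$ be a nonzero one among them. For
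some integer $0\le b\le nm$, the polynomial $\sum b^iU_i$ vanishes at no
root of $U$. Let $R$ be the resultant of these two polynomials, or let
$R=U$ if $U$ is constant. Then $R$ is a nonzero integer in the ideal of
$\Z[t]$ generated by the $U_i$, and
\[
 \log|R|\ll m(m+A\log X)\ll(\log X)^3.
\]
Let $\Sigma$ consist of the primes dividing $pR$ and the primes up to $z$.
Then $\#\Sigma\le(\log X)^{O(1)}$.

Let $F\in\Z[t]$ be the norm of $\Xi$ from $\Z[t][x]/(f_0+Pt)$ to $\Z[t]$.
It has degree $O(m)$. Suppose that $t$ is bad and $\Xi(t)=\gamma\alpha_t$
with $\gamma\in\Q^\times$. For $\ell\notin\Sigma$, the vector $\Xi(t)$ is
nonzero modulo $\ell$ because $\ell\nmid R$. So is $\alpha_t$, because its
norm is $(sp^k)^n$. Hence $\gamma$ is an $\ell$-adic unit. Thus
$F(t)=(\gamma sp^k)^n$ is nonzero and has all its prime factors in
$\Sigma$.

Finally, $F$ is not constant. Otherwise $\Xi$ would be a unit of
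$\Q[t][x]/(f_0+Pt)\simeq\Q[x]$, and hence a rational number, contrary to
$\alpha_t\notin\Q$. Lemma~\ref{L:smooth}(ii), applied for each $j$, now
gives \eqref{E:bad}.
\end{proof}

\section{Counting knots}\label{S:count}

\subsection{Proof of Theorem~\ref{T:typical}}
Discard the nongeneric $h$, the exceptions to
Proposition~\ref{P:period}, and the classes that are not tame. By Lemmas
\ref{L:generic} and~\ref{L:bounds}, this loses
$O(X^{g^2/2}M(\log X)^{-2})$ knots.

Let $h$ be a remaining polynomial that is not elliptic or has $a_g$
composite. Let $p=p(h)$ be the least prime factor of $a_g$. In the elliptic
case, $p\le X^{g/2}$. Propositions \ref{P:nonelliptic} and~\ref{P:period}
give $w(L)k_p(L)\gg A\log X/\log p$ for every tame $L$. By
Lemma~\ref{L:moves}, each cycle gives only one knot. So the number of knots
arising from $h$ is at most
\[
 \sum_{L\text{ tame}}\frac1{k_p(L)}
 \ll\frac{\log p}{A\log X}\sum_Lw(L)
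 \ll\frac{X^{g^2/2}(\log\log X)^C}{A\log X}\,\log p(h).
\]
For $1\le v\le X^g$, the upper bound sieve shows that $O(X^g/\log 2v)$
integers in $[2,X^g]$ have no prime factor less than $v$. Hence
\[
 \sum_h\log p(h)\ll M\int_1^{X^g}\frac{dv}{v\log2v}\ll M\log\log X.
\]
The total is $\ll X^{g^2+g/2}(\log\log X)^{C+1}/(\log X)^{1+\theta}$.
Since $\theta<1/2$ is arbitrary, the theorem follows. \qed

\subsection{Averaging the Euler product}
Let $\cP$ be the set of all integer vectors $(a_i)$ with $|a_i|\le X^i$ and
$a_g$ a positive prime. Let $\E$ denote the average over $\cP$. Put
$\Pi_v=\prod_{\ell\le v}\delta_\ell$.

\begin{lemma}\label{L:average}
We have $\lim_{v\to\infty}\limsup_{X\to\infty}\E|\Pi_z-\Pi_v|=0$.
\end{lemma}

\begin{proof}
For large $\ell$, put $(\xi_\ell,\eta_\ell)=(\delta_\ell-1,0)$ if
$\ell\nmid\disc f$, and $(\xi_\ell,\eta_\ell)=(0,1/\ell)$ otherwise.
By Lemma~\ref{L:local}, these are functions of $h\bmod\ell$ of size
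$O(1/\ell)$, and $\delta_\ell=1+\xi_\ell+O(\eta_\ell)$. On the set where
$\ell\nmid a_g$, the mean of $\delta_\ell$ is
$\beta_\ell/(1-\ell^{-1})=1+O(\ell^{-2})$, and $\ell\mid\disc f$ with
probability $O(1/\ell)$. So $\xi_\ell$ and $\eta_\ell$ have mean
$O(\ell^{-2})$ there.

It follows that $\delta_\ell^2$ has a majorant, depending only on
$h\bmod\ell$, with mean $1+O(\ell^{-2})$. The product of the primes
$\ell\le\frac1{10}\log X$ is at most $X^{1/2}$, and the primes between
$\frac1{10}\log X$ and $z$ change $\Pi_v$ by a bounded factor. The
Brun--Titchmarsh inequality therefore gives $\E\,\Pi_v^2\ll1$, uniformly
for $v\le z$.

Next, $\log\delta_\ell=\xi_\ell+O(\eta_\ell+\ell^{-2})$. Expanding squares
and applying the Siegel--Walfisz theorem to moduli $\ell\ell'\le z^2$ gives
\[
 \E\Bigl(\sum_{v<\ell\le z}\log\delta_\ell\Bigr)^2\ll\frac1v+o(1)
\]
for large fixed $v$. Thus $\Pi_z/\Pi_v$ tends to $1$ in probability in the
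iterated limit. Together with the bound on second moments, this proves the
lemma.
\end{proof}

\subsection{Conclusion of the proof}
By Theorem~\ref{T:typical}, it suffices to count the knots with $h$
elliptic and $a_g$ prime. By Lemma~\ref{L:moves}, these are in bijection
with their classes. For generic elliptic $h$ and tame $L$, we have
$\Aut L=\{\pm1\}$ by Lemma~\ref{L:small}. So \eqref{E:mass}, condition (d),
and Lemmas \ref{L:generic} and~\ref{L:bounds} give
\begin{equation}\label{E:final}
 N_g(X)=2\pi^{-g}\prod_{j=1}^g\zeta(2j)
 \sum_{\substack{h\in\cP\\ h\text{ elliptic}}}J(h)\,\Pi_z(h)
 +o\Bigl(\frac{X^{g^2+g/2}}{\log X}\Bigr).
\end{equation}

For fixed $v$, the function $\Pi_v$ is continuous on
$\prod_{\ell\le v}\Z_\ell^g$. Rescale $a_i$ by $X^i$, and use the prime
number theorem in arithmetic progressions. This evaluates the sum in
\eqref{E:final} with $\Pi_v$ in place of $\Pi_z$. Letting $v\to\infty$ and
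using Lemma~\ref{L:average}, we find that the sum itself is asymptotic to
\[
 \frac{2^g\,I_g\,X^{g^2+g/2}}{g\log X}\prod_\ell\frac{\beta_\ell}{1-\ell^{-1}},
 \qquad\text{where } I_g=\int|\disc h|^{1/2}a_g^{1/2}\,da_1\cdots da_g .
\]
The integral is over those $(a_i)\in[0,1]^g$ for which $h$ has negative
real roots.

Write these roots as $-u_1,\dots,-u_g$. The condition $\sum u_i\le1$
implies all the bounds $a_i\le1$. By homogeneity and the Laguerre form of
Selberg's integral,
\[
 I_g=\frac1{g!}\int_{\substack{u_i\ge0\\ \sum u_i\le1}}
 \prod_{i<j}(u_i-u_j)^2\prod_iu_i^{1/2}\,du
 =\frac{\prod_{j=1}^g\Gamma(j)\,\Gamma(j+\frac12)}{\Gamma(g^2+\frac g2+1)}.
\]
Substituting into \eqref{E:final} proves Theorem~\ref{T:main}. \qed

\section{Example 1: genus one}\label{S:ex1}

Here $V=\left(\begin{smallmatrix}a&b\\b-1&c\end{smallmatrix}\right)$.
The equation $ac=b(b-1)$ has $(\ell-2)(\ell-1)+2(2\ell-1)=\ell^2+\ell$
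solutions over $\F_\ell$. Thus $\beta_\ell=1-\ell^{-1}-\ell^{-2}$, and
\[
 c_1=\frac4\pi\cdot\frac{\pi^2}6\cdot\frac23\,
 \prod_\ell\frac{1-\ell^{-1}-\ell^{-2}}{1-\ell^{-1}}
 =\frac{4\pi}9\prod_\ell\Bigl(1-\frac1{\ell(\ell-1)}\Bigr).
\]
This agrees with the constant in \eqref{E:MX}, which Miller and Xiao
computed from Hurwitz class numbers.

\section{Example 2: genus two}\label{S:ex2}

Over $\F_\ell$, the generalized eigenspaces of $x_V$ for $0$ and $1$ are
dual isotropic subspaces, of some dimension $r$, and $x_V$ is invertible on
the orthogonal complement of their sum. There are $\ell^{r^2-r}$ nilpotent
matrices of size $r$. For $g=2$, sorting the $\ell^{10}$ matrices by $r$
gives
\[
 \ell^{10}=\ell^{10}\beta_\ell
 +\frac{\#\Sp_4(\F_\ell)}{(\ell-1)\,\#\Sp_2(\F_\ell)}\,(\ell^3-\ell^2-\ell)
 +\frac{\#\Sp_4(\F_\ell)}{\#\GL_2(\F_\ell)}\,\ell^2 .
\]
Hence $\beta_\ell=1-\ell^{-1}-\ell^{-2}+\ell^{-5}+\ell^{-6}$, and
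\[
 N_2(X)\sim\frac{\pi^5}{43200}
 \prod_\ell\frac{1-\ell^{-1}-\ell^{-2}+\ell^{-5}+\ell^{-6}}{1-\ell^{-1}}
 \cdot\frac{X^5}{\log X}.
\]

\end{document}
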